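\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qed}{\hfill\rule{.5\baselineskip}{.55\baselineskip}\medskip}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1}\ }
\newcommand{\parthead}[1]{\medskip\noindent\underline{\em #1}\par\smallskip}
\newcommand{\proofof}[1]{\noindent{\bf Proof of #1:}\ }

\begin{document}

\title{Risk-sensitive control of queueing networks with constrained
scheduling: Existence of the large deviation limit via comparison
across scales}
\author{Claude}
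\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study risk-sensitive control of Markovian networks in which the set of
allowed actions changes discontinuously with the state. This happens when
servers may not idle, or when some decisions follow fixed priority,
threshold or shortest queue rules and the rest are optimized. We prove that
the optimal cost has a large deviation limit, in any dimension and for
every bounded continuous path cost, and deduce limits for the escape time
criterion. The hypotheses hold for all communicating models with polyhedral
discontinuities, and for all open multiclass networks with non-idling
constraints. The proof rests on a comparison principle for nonconvex
lattice equations that applies to solutions living on unrelated scales.
A stable single server example shows that, without some such hypothesis,
overflow probabilities need not have a decay rate at all.
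\end{abstract}

\section{Introduction}

This paper is about the existence of the best exponential rate at which a
controller can suppress rare events in a queueing network. Let $X^n$ be the
queue length process, with space and time scaled by $n$, and let $\sigma^n$
be its exit time from a bounded set. We minimize $Ee^{-nc\sigma^n}$, or more
generally $Ee^{n\Phi(X^n)}$ for a path functional $\Phi$, and ask whether
$n^{-1}$ times the logarithm of the optimal cost converges.

The answer is known in two opposite situations. In the first, the policy is
fixed and the question is whether a sample path large deviation principle
holds. Dupuis and Ellis \cite{DE} established one under a communication
condition, and their proof was completed by Ignatiouk-Robert \cite{IR}. In
the second, the controller is unrestricted, and may give any server to any
of its classes or leave it idle. Atar, Dupuis and Shwartz \cite{ADS}
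introduced the escape time criterion in this setting and showed, for
networks with fixed routes, that its value converges to that of a
differential game. Their analysis uses the fact that, when scheduling is
unrestricted, the only discontinuity is the nonnegativity of the queues,
which is described by a Lipschitz Skorokhod map.

Many networks lie between these cases. Servers are commonly required to work
whenever they have customers. Some stations follow a prescribed rule while
others are optimized. Neither method then applies. The subadditivity and
spectral arguments of \cite{DE,IR} need a linear semigroup. The Skorokhod
map of \cite{ADS} needs an action set that does not depend on the state.
What remains is a dynamic programming equation that is neither convex nor
concave, with discontinuities along cones of every codimension.

We prove that the limit exists nevertheless. The action sets may depend in
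an arbitrary way on finitely many threshold comparisons of integer linear
forms in the queue lengths. We assume either communication, or a
consistency property which holds in every open multiclass network with
non-idling constraints, with random or controlled routing. No stability and
no regularity of a Skorokhod map is assumed. One consequence is that a large
deviation guarantee which can be met along some subsequence of scales can be
met along the whole sequence.

The usual approach is to identify a limit equation and prove uniqueness for
it. We instead compare two subsequential limits directly. They arise from
lattice functions on scales $n$ and $N$ which may be arbitrarily far apart.
Away from the origin the equation is locally invariant in some direction,
and the dimension can be lowered by one. Near the origin, compactness gives
two radii at which the first limit has nearly the same shape. We repeat the
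annulus between them at geometrically growing sizes, much as a word is
repeated in the pumping lemma for automata. This stretches a subsolution
from scale $n$ to scale $N$ and leaves its core untouched, so the behavior
of the network near the origin never has to be computed.

For related work on Hamilton--Jacobi equations, see the book of Barles and
Chasseigne \cite{BC}, which treats general stratifications for convex
Hamiltonians. Junctions and boundaries of codimension one are treated by
Imbert and Monneau \cite{IM} in the quasiconvex case, and by Lions and
Souganidis \cite{LS} and Forcadel, Imbert and Monneau \cite{FIM} without
convexity. Corners are covered by Dupuis and Ishii \cite{DI} for oblique
derivative conditions, under geometric hypotheses of the kind that make
the Skorokhod map regular. From this literature we take the doubling of
tangential variables, the use of blow-ups, and Perron's method. The passage
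from terminal costs to path costs follows the familiar scheme of \cite{FK}.

As an example we give a stable re-entrant line, with one server and a fixed
non-idling rule, for which neither the escape time value nor the stationary
overflow exponent has a limit. The rule uses the queues as counters, an idea
from Gamarnik's undecidability theorems \cite{G}. Gamarnik and Meyn
\cite{GM} found a stable network whose tails are heavier than exponential.
In our example the tail lies between two exponentials and the rate
oscillates.

Our results give existence, and not a formula. Even without control, the
boundary rates are in general convergence parameters of infinite matrices
\cite{IR}. Explicit rates and optimal policies for special models can be
found in \cite{AD,ADS2,AGS,SR}. We also do not treat disciplines such as
FIFO, whose state is not a vector of queue lengths.

Section \ref{sec:setting} describes the model and states the results.
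Section \ref{sec:limit} derives convergence of the values from the
comparison principle, which is proved in Section \ref{sec:comp}. The example
is in Section \ref{sec:example}, and Section \ref{sec:lemmas} contains the
proofs of three lemmas. We write $|\cdot|$ for the $\ell_1$ norm, and all
Lipschitz constants refer to it. Condition $a.b$ means item $b$ of
Condition $a$.

\section{Problem setting and the main results}\label{sec:setting}

\head{The constrained control problem.}
Fix an integer $K\ge1$ and a finite family of linear forms $\ell$ on $\R^J$
with integer coefficients, which includes the coordinates. The {\em type}
of $x\in\Z^J$ is
\begin{equation}\label{eq:type}
 \tau(x)=\big((-K)\vee(\ell(x)\wedge K)\big)_\ell .
\end{equation}
There are finitely many types. The state space $\X\subset\Z^J$ is a product
of $J$ factors, each equal to $\Z_+$ or to $\{0,\ldots,K-1\}$. The finite
factors, if there are any, can record service phases or the state of an
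environment. Let $\X_\infty$ be the set of points of $\R_+^J$ whose
coordinates vanish on the finite factors. The notation $x_n\to x$ will
always mean that $x_n\in n^{-1}\X$ converges to $x\in\X_\infty$.

We are given jumps $\zeta_1,\ldots,\zeta_s\in\Z^J$ and, for $x\in\X$, a
finite nonempty set $Q(x)\subset\R_+^s$ of allowed rate vectors. We assume
that $Q(x)$ depends only on $\tau(x)$, and that $q_j=0$ whenever $q\in Q(x)$
and $x+\zeta_j\notin\X$. Set
\[
 \mathcal L^qf(x)=\sum_jq_j[f(x+\zeta_j)-f(x)].
\]
A {\em control} consists of a filtered probability space, an adapted
$\X$-valued process $X$ that is right continuous with left limits, and a
progressively measurable process $q(t)\in Q(X(t))$, such that
$f(X(t))-\int_0^t\mathcal L^{q(r)}f(X(r))\,dr$ is a martingale for all
bounded $f$. A fixed policy is the case where each $Q(x)$ is a singleton.

Let $X^n(t)=n^{-1}X(nt)$. For $T>0$ and a bounded continuous function $\Phi$
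on the Skorokhod space $D=D([0,T]:\R_+^J)$, define
\[
 V^n_\Phi(x)=-\frac1n\log\inf E\,e^{n\Phi(X^n)},\qquad x\in n^{-1}\X,
\]
where the infimum is over controls with $X^n(0)=x$. Let $G$ be a nonempty,
bounded, relatively open subset of $\R_+^J$, write
$G^c=\R_+^J\setminus G$, and let $\sigma^n=\inf\{t:X^n(t)\notin G\}$. For
$c>0$, the value for the escape time criterion of \cite{ADS} is
\[
 V^n(x)=-\frac1n\log\inf E\,e^{-nc\sigma^n}.
\]

Call the jump from $x$ to $x+\zeta_j$ {\em unblockable} if $q_j>0$ for all
$q\in Q(x)$. Call the model a {\em network} if $\X=\Z_+^J$ and the jumps are
$e_j-e_i$, $0\le i\ne j\le J$, where $e_0=0$ represents the outside. In a
network we write $q_{ij}$ for the rate of $e_j-e_i$, and call $(q_{ij})_j$
the $i$th row of $q$.

\begin{condition}\label{cond:model}
One of the following holds.
\begin{enumerate}
\item There is $C$ such that one can pass from any $x\in\X$ to any $y\in\X$
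with $|x-y|=1$ by at most $C$ unblockable jumps.
\item The model is a network, and for all $x\in\Z_+^J$ and $1\le i\le J$:
\begin{enumerate}
\item[(a)] if $q\in Q(x+e_i)$, then either $q_{ij}>0$ for some $0\le j<i$,
or $q\in Q(x)$;
\item[(b)] if $q\in Q(x)$, then either $q_{0i}>0$, or there is
$q'\in Q(x+e_i)$ with $q'\ge q$ in row $i$ and $q'=q$ in the other rows.
\end{enumerate}
\item The model is a network in which $q_{ij}=0$ whenever $j>i\ge1$, and
(a) and (b) hold with a third alternative allowed in (b): there is
$q'\in Q(x+e_i)$ with $q'\ge q$ in row $i$, $q'\le q$ in the other rows, and
$|q'|>|q|$.
\end{enumerate}
\end{condition}

Item 1 is the communication condition of \cite{DE,IR}, required uniformly
over actions. It puts no further restriction on the rules.

Items 2 and 3 cover multiclass networks, which usually do not communicate,
because a class can be denied service. Consider classes grouped into
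stations, with arrival rates $\lambda_i\ge0$, service rates $\mu_i>0$ and
open Markov routing. Number the classes in order of their distance from the
outside in the routing graph, so that every service can lead to a lower
number. The controller may also choose from finitely many routing
distributions with this property. Each station serves at most one nonempty
class at a time, preemptively. Forbid idling at an arbitrary set of
stations. An action that does not serve class $i$ remains allowed when a
class $i$ customer is removed, which gives (a). When such a customer is
added, either the old action remains allowed or a previously empty station
starts to serve it, which gives (b). Thus {\em every} such network satisfies
Condition \ref{cond:model}.2.

Next impose, at some stations, a partial order of priority, so that only a
maximal nonempty class may be served. Property (a) persists. So does (b) if
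every class having priority over another has $\lambda_i>0$. If instead no
customer can return to a class, as in a re-entrant line, and priority is
given only to strictly faster classes, then Condition \ref{cond:model}.3
holds, with the classes numbered so as to decrease along routes. Joining
the shortest of several parallel queues, each with its own non-idling
server and some dedicated arrivals, also satisfies Condition
\ref{cond:model}.2.

The next condition is needed only for escape from a nonzero initial state.

\begin{condition}\label{cond:G}
There is $C$ such that, for all $n$ and $x\in\X$, one can pass from $x$ to
a state in $nG^c$ by at most $C(1+\dist(x,nG^c))$ unblockable jumps.
\end{condition}

In the networks above this holds for a bound on the total population if
some $\lambda_i>0$, and for a rectangle if all $\lambda_i>0$. It also holds
for the Lipschitz domains in Condition 1.2 of \cite{ADS}.

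\head{Lattice equations and their limits.}
A {\em polyhedral operator} in dimension $d\ge0$ acts on functions
$U:\Z^d\to\R$ by
\[
 F[U](x)=f_{\tau(x)}\big(U(x+\zeta_1)-U(x),\ldots,U(x+\zeta_s)-U(x)\big).
\]
Here $\tau$ is given by (\ref{eq:type}) for some finite family of integer
forms on $\R^d$, the $\zeta_j$ are any vectors of $\Z^d$, and each $f_\tau$
is continuous and nondecreasing in every variable. No convexity is assumed.

We write $(U_k,n_k)\to u$ if the real numbers $n_k$ tend to infinity, the
functions $U_k:\Z^d\to\R$ have a common Lipschitz constant, $u:\R^d\to\R$ is
continuous, and for every $R$,
\[
 \max_{|x|\le Rn_k}\big|n_k^{-1}U_k(x)-u(x/n_k)\big|\to0 .
\]
Then $u$ has the same Lipschitz constant.

\begin{definition}
Let $O\subset\R^d$ be open. A function $u$ is a limit subsolution
[resp., supersolution] of $F$ at level $a$ in $O$ if there is a sequence
$(U_k,n_k)\to u$ with $F[U_k]\ge a$ [resp., $F[U_k]\le a$] on
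$\Z^d\cap n_kO$ for all large $k$.
\end{definition}

\head{Main results.}

\begin{theorem}\label{th:main}
Assume Condition \ref{cond:model}. For every $T$ and every bounded
continuous $\Phi$ there is a continuous function $V_\Phi$ on $\X_\infty$
such that $V^n_\Phi(x_n)\to V_\Phi(x)$ whenever $x_n\to x$.
\end{theorem}

Call $G$ a {\em lower set} if $x\in G$ and $0\le y\le x$ imply $y\in G$.
Upper bounds on individual buffers or on groups of buffers define lower
sets.

\begin{theorem}\label{th:escape}
Assume Condition \ref{cond:model}.
\begin{enumerate}
\item If $G$ is a lower set, then $V^n(0)$ converges in $[0,\infty]$.
\item Under Condition \ref{cond:G} there is a bounded continuous function
$V$ on $\X_\infty$ such that $V^n(x_n)\to V(x)$ whenever $x_n\to x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Assume Condition \ref{cond:model}, let $x_n\to x$, and let
$I:D\to[0,\infty]$ have compact level sets. Suppose that along some
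subsequence there are controls with $X^n(0)=x_n$ for which
\[
 \limsup_n\frac1n\log P(X^n\in\Gamma)\le-\inf_\Gamma I
 \quad\mbox{for all closed }\Gamma\subset D.
\]
Then there are controls for which this holds along the full sequence.
\end{corollary}

These results rest on the following comparison principle. Its point is that
the sequences of scales which define $u$ and $v$ are unrelated.

\begin{theorem}\label{th:comp}
Let $F$ be a polyhedral operator. Let $u$ be a limit subsolution at level
$a$ and $v$ a limit supersolution at level $b$ in $O$, where $a>b$. Then
$u-v$ has no local maximum in $O$.
\end{theorem}

The argument has two steps.

\noindent{\em Step 1.} We show that the values for terminal costs are
uniformly Lipschitz. Theorem \ref{th:comp} then forces any two subsequential
limits to agree, and Theorems \ref{th:main} and \ref{th:escape} follow by
approximation (Section \ref{sec:limit}).

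\noindent{\em Step 2.} We prove Theorem \ref{th:comp} by induction on the
dimension (Section \ref{sec:comp}). This step is deterministic and does not
use Step 1.

\section{The control problem and its limit}\label{sec:limit}

We use three lemmas, which are proved in Section \ref{sec:lemmas}. For
bounded $f:\X\to\R$ let
\[
 S_tf(x)=\log\inf E\,e^{f(X(t))},
\]
where the infimum is over controls with $X(0)=x$.

\begin{lemma}\label{lem:dpe}
The function $W(t,x)=\exp S_tf(x)$ solves
\begin{equation}\label{eq:dpe}
 \partial_tW(t,x)=\min_{q\in Q(x)}\mathcal L^qW(t,\cdot)(x).
\end{equation}
The maps $S_t$ form a semigroup, preserve order and commute with the
addition of constants. If $0=t_0<t_1<\cdots<t_r$ and $f_r$ is bounded on
$\X^{r+1}$, then $\log\inf E\exp f_r(X(t_0),\ldots,X(t_r))=f_0(X(0))$, where
\begin{equation}\label{eq:rec}
 f_{k-1}(y_0,\ldots,y_{k-1})
 =S_{t_k-t_{k-1}}\big[f_k(y_0,\ldots,y_{k-1},\cdot)\big](y_{k-1}).
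\end{equation}
\end{lemma}

Thus $U(t)=S_tf$ satisfies $\partial_tU=F[U]$ on $\X$, where
\begin{equation}\label{eq:F}
 F[U](x)=\min_{q\in Q(x)}\sum_jq_j\big(e^{U(x+\zeta_j)-U(x)}-1\big).
\end{equation}

\begin{lemma}\label{lem:lip}
Assume Condition \ref{cond:model}. For every $L_0$ there is $L$ such that,
if $f$ is bounded and $L_0$-Lipschitz, then $(t,x)\mapsto S_tf(x)$ is
$L$-Lipschitz on $\R_+\times\X$.
\end{lemma}

A {\em cylinder function} is a function
$\Psi(\phi)=g(\phi(t_0),\ldots,\phi(t_r))$ on $D$, with $g$ bounded and
Lipschitz and $0=t_0<\cdots<t_r\le T$. We define $V^n_\Psi$ in the same way
as $V^n_\Phi$.

\begin{lemma}\label{lem:cyl}
Given a bounded continuous $\Phi$, a point $x\in\X_\infty$ and $\eps>0$,
there is a cylinder function $\Psi$ such that
$\limsup_n|V^n_\Phi(x_n)-V^n_\Psi(x_n)|\le\eps$ whenever $x_n\to x$.
\end{lemma}

\begin{proposition}\label{prop:terminal}
Assume Condition \ref{cond:model}. Let $g_n:n^{-1}\X\to\R$ be uniformly
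bounded and uniformly Lipschitz, with $g_n(x_n)\to g(x)$ whenever
$x_n\to x$. Let $U^n(t)=S_t[ng_n(\cdot/n)]$. Then there is a function $u$
such that $n^{-1}U^n(nt,nx_n)\to u(t,x)$ whenever $t\ge0$ and $x_n\to x$.
\end{proposition}

\noindent{\bf Proof:}
The functions $n^{-1}U^n(nt,nx)$ are uniformly bounded, and by Lemma
\ref{lem:lip} they are uniformly Lipschitz. By the Arzel\`a--Ascoli theorem
it suffices to show that $u\le v$ for any two subsequential limits $u,v$ on
$\R_+\times\X_\infty$. Both are bounded and equal $g$ at $t=0$.

Suppose that $u>v$ somewhere. Choose $\eta\in(0,1/2)$ and then $\gamma>0$ so
small that
\[
 u(t,x)-v(t,x)-4\eta t-\gamma|x|
\]
is positive somewhere, and that adding a $\gamma$-Lipschitz function to
$U^n(t)$ changes $F[U^n(t)]$ by at most $\eta$, for all $n$ and $t$. The
displayed function attains its maximum at a point $(t_0,x_0)$ with $t_0>0$.

We turn time into a lattice variable. By Lemma \ref{lem:lip} and
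(\ref{eq:F}), $\partial_tU^n=F[U^n]$ is Lipschitz in $t$, uniformly in $n$
and $x$. So there is $h>0$ such that, for all $n$, $t\ge h$ and $x\in\X$,
\begin{equation}\label{eq:euler}
 \big|h^{-1}[U^n(t-h,x)-U^n(t,x)]+F[U^n(t)](x)\big|\le\eta .
\end{equation}
Let $\Pi$ and $\Pi_\infty$ be the coordinatewise projections of $\Z^J$ onto
$\X$ and of $\R^J$ onto $\X_\infty$. For $x\notin\X$ let $e(x)$ be the unit
step toward $\X$ in the first coordinate that is out of range. It depends
only on $\tau(x)$. Define a polyhedral operator on $\Z\times\Z^J$ by
\[
 \hat F[Y](m,x)=
 \begin{cases}
 h^{-1}[Y(m-1,x)-Y(m,x)]+F[Y(m,\cdot)](x),&x\in\X,\\
 Y(m,x+e(x))-Y(m,x),&x\notin\X,
 \end{cases}
\]
and let
\begin{align*}
 Y^n(m,x)&=U^n(hm^+,\Pi x)-4\eta hm-\gamma|\Pi x|-|x-\Pi x|,\\
 Z^n(m,x)&=U^n(hm^+,\Pi x)+|x-\Pi x|.
\end{align*}
Let $m\ge1$. For $x\in\X$, jumps with positive rate stay in $\X$, and
(\ref{eq:euler}) gives $\hat F[Y^n]\ge2\eta$ and $\hat F[Z^n]\le\eta$. For
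$x\notin\X$ we have $\hat F[Y^n]=1$ and $\hat F[Z^n]=-1$.

Along the subsequence that defines $u$, the functions $Y^n$ therefore yield
a limit subsolution at level $2\eta$ in $O=(0,\infty)\times\R^J$. Along the
one that defines $v$, the functions $Z^n$ yield a limit supersolution at
level $\eta$. At $(r,x)\in O$ the difference of these two limits is
\[
 (u-v)(hr,\Pi_\infty x)-4\eta hr-\gamma|\Pi_\infty x|-2|x-\Pi_\infty x|.
\]
It has a maximum at $(t_0/h,x_0)$, which contradicts Theorem \ref{th:comp}.
\qed

\proofof{Theorem \ref{th:main}}
First consider a cylinder function $\Psi$. Apply (\ref{eq:rec}) with times
$nt_k$ and $f_r=ng(\cdot/n)$, and put $g^n_k=n^{-1}f_k(n\,\cdot)$. We claim,
by backward induction on $k$, that the $g^n_k$ are uniformly bounded and
uniformly Lipschitz, and converge along every convergent sequence of
arguments. Since $S_t$ is a contraction in the supremum norm, the bound and
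the Lipschitz property in the frozen variables pass from $g^n_k$ to
$g^n_{k-1}$. Lemma \ref{lem:lip} gives the Lipschitz property in the
starting point, and Proposition \ref{prop:terminal} gives convergence. Hence
$V^n_\Psi(x_n)=-g^n_0(x_n)$ has a limit that depends only on $x$.

By Lemma \ref{lem:cyl} the same is true of $V^n_\Phi(x_n)$. Since
convergence holds along every sequence $x_n\to x$, a diagonal argument shows
that the limit is continuous.
\qed

\proofof{Theorem \ref{th:escape}}
For $\delta>0$ let $\sigma^n_\delta=\inf\{t:\dist(X^n(t),G^c)\le\delta\}$,
and define $V^n_\delta$ like $V^n$, with $\sigma^n_\delta$ in place of
$\sigma^n$. For $M,T>0$ the functional
\[
 \Phi(\phi)=-\inf_{t\le T}\big[ct+M\dist(\phi(t),G^c)\big]
\]
is bounded and continuous, and
\[
 e^{-nc\sigma^n}\le e^{n\Phi(X^n)}+e^{-ncT},\qquad
 e^{n\Phi(X^n)}\le e^{-nc\sigma^n_\delta}+e^{-nM\delta}.
\]
Let $x_n\to x$ and $x'_n\to x$. Taking expectations and infima, and using
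Theorem \ref{th:main}, we get
\[
 \liminf_nV^n(x_n)\ge V_\Phi(x)\wedge cT,\qquad
 V_\Phi(x)\ge\limsup_nV^n_\delta(x'_n)\wedge M\delta .
\]
Since $M$ and $T$ are arbitrary,
\begin{equation}\label{eq:sandwich}
 \liminf_nV^n(x_n)\ge\limsup_nV^n_\delta(x'_n),\qquad\delta>0.
\end{equation}

For part 1, let $e^{-\alpha(r)}$ be the infimum of $Ee^{-c\sigma}$, where
$\sigma$ is the exit time of the unscaled process from $rG$, starting at
$0$. Then $\alpha$ is nondecreasing on $(0,\infty)$ and
$V^n(0)=\alpha(n)/n$. Let $0<\theta<1$. Since $G$ is a lower set, it
contains the closure of $\theta G$. So for small $\delta$ all points of
$\theta G$ are at distance more than $\delta$ from $G^c$, and
$V^n_\delta(0)\ge\alpha(\theta n)/n$. By (\ref{eq:sandwich}) and the
monotonicity of $\alpha$,
$\liminf\alpha(n)/n\ge\theta\limsup\alpha(n)/n$. Now let $\theta\to1$.

For part 2, let $\bar q$ be the largest total rate and $\underline q$ the
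smallest positive rate in the model. Fix a control, a finite stopping time,
and a jump that is unblockable at the current state. If $\xi$ is the time
until the next jump, then the conditional expectation of $e^{-c\xi}$ on the
event that the next jump is the chosen one is at least
$\kappa=\underline q/(c+\bar q)$. Following the path of Condition
\ref{cond:G} from time $\sigma^n_\delta$ gives
\[
 Ee^{-nc\sigma^n}\ge\kappa^{C(1+n\delta)}Ee^{-nc\sigma^n_\delta}.
\]
Hence $V^n\le V^n_\delta+C'(\delta+1/n)$. For large $\delta$ we have
$V^n_\delta=0$, so the $V^n$ are uniformly bounded. Letting $\delta\to0$ in
(\ref{eq:sandwich}) gives $\liminf V^n(x_n)\ge\limsup V^n(x'_n)$. This
proves convergence, and continuity follows as before.
\qed

\proofof{Corollary \ref{cor}}
Let $d_D$ be the metric of $D$ and put
$\Phi_j(\phi)=j\wedge\inf_\psi[I(\psi)+jd_D(\phi,\psi)]$. These functions
are bounded and continuous, increase with $j$, and are at most $I$. Since
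$I$ has compact level sets, $\inf_\Gamma\Phi_j\uparrow\inf_\Gamma I$ for
closed $\Gamma$. The upper bound in Varadhan's lemma \cite[Lemma 4.3.6]{DZ}
gives $\limsup n^{-1}\log Ee^{n\Phi_j(X^n)}\le\sup(\Phi_j-I)\le0$ along the
subsequence. So $V_{\Phi_j}(x)\ge0$ for every $j$.

By Theorem \ref{th:main} we can choose $j(n)\to\infty$ slowly and, for all
large $n$, controls with $Ee^{n\Phi_{j(n)}(X^n)}\le e^{n/j(n)}$. By
Chebyshev's inequality,
$\limsup n^{-1}\log P(X^n\in\Gamma)\le-\inf_\Gamma\Phi_j$ for every $j$.
\qed

\section{The comparison principle}\label{sec:comp}

Two properties of a polyhedral operator follow at once from the definition.
\begin{itemize}
\item[(P1)] If $(U-Z)(x)\ge(U-Z)(x+\zeta_j)$ for all $j$, then
$F[U](x)\le F[Z](x)$.
\item[(P2)] Given $L$ and $\eps>0$, there is $\gamma>0$ such that
$|F[U+\psi]-F[U]|<\eps$ whenever $U$ is $L$-Lipschitz and $\psi$ is
$\gamma$-Lipschitz.
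\end{itemize}

\proofof{Theorem \ref{th:comp}}
We use induction on $d$, for all polyhedral operators at once. If $d=0$,
then $F[U]$ is a constant independent of $U$, and it cannot be both at least
$a$ and at most $b$. Let $d\ge1$ and assume the theorem in dimension $d-1$.
Let $(U_k,n_k)\to u$ and $(Z_k,N_k)\to v$ be sequences as in the definition,
and let $L$ be a common Lipschitz constant. The induction step has three
parts.

\parthead{Part 1. There is no local maximum at a point $x_0\ne0$.}

Suppose there is one. Shrink $O$ so that every form with $\ell(x_0)\ne0$ is
bounded away from zero, with constant sign, on $O$. For large $k$ the
corresponding entries of $\tau$ are constant on $n_kO$ and $N_kO$, so we may
fix these entries and discard the forms. The common kernel of the remaining
forms is a rational subspace containing $x_0$. It therefore contains a
primitive integer vector. After a change of basis of $\Z^d$ we may write
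$x=(y,z)\in\Z\times\Z^{d-1}$, with $\tau$ depending only on $z$.

Subtract $\gamma|x-n_kx_0|$ from $U_k$. By (P2), for small $\gamma$ the
hypotheses still hold, with a smaller $a>b$. So we may assume that $x_0$ is
the only maximizer of $u-v$ on a closed box $I\times B\subset O$ centered at
$x_0$. Let $(\bar y,\bar y',\bar z)$ maximize
\[
 u(y,z)-v(y',z)-\delta^{-1}(y-y')^2
\]
over $I\times I\times B$. As $\delta\to0$, both $(\bar y,\bar z)$ and
$(\bar y',\bar z)$ tend to $x_0$. Fix $\delta$ so that they are interior
points of the box. Put $p=2(\bar y-\bar y')/\delta$, $\kappa=1+2/\delta$,
and
\[
 \varphi(y)=p(y-\bar y)+\kappa(y-\bar y)^2,\qquad
 \psi(y')=p(y'-\bar y')-\kappa(y'-\bar y')^2 .
\]
Expanding the square gives, on $I\times I\times B$,
\begin{equation}\label{eq:split}
 [u(y,z)-\varphi(y)]-[v(y',z)-\psi(y')]
 \le u(\bar y,\bar z)-v(\bar y',\bar z)-(y-\bar y)^2-(y'-\bar y')^2 .
\end{equation}
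Define, on $\R^{d-1}$,
\[
 \tilde u(z)=\max_{y\in I}[u(y,z)-\varphi(y)],\qquad
 \tilde v(z)=\min_{y'\in I}[v(y',z)-\psi(y')].
\]
By (\ref{eq:split}), at $z=\bar z$ these extrema are attained only at
$\bar y$ and $\bar y'$, and $\tilde u-\tilde v$ has a local maximum at
$\bar z$.

Write $\zeta_j=(\alpha_j,\beta_j)$ and define a polyhedral operator in
dimension $d-1$ by
\[
 F^p[Y](z)=f_{\tau(z)}\Big(\big(Y(z+\beta_j)-Y(z)+p\alpha_j\big)_j\Big).
\]
Let
\[
 \tilde U_k(z)=\max_{y\in\Z\cap n_kI}\big[U_k(y,z)-n_k\varphi(y/n_k)\big].
\]
Then $(\tilde U_k,n_k)\to\tilde u$. Let $\eps>0$ be small. Because $\bar y$
is the unique maximizer at $\bar z$, there is a neighborhood $O'$ of
$\bar z$ such that, for large $k$ and $z\in\Z^{d-1}\cap n_kO'$, every
maximizing $y$ satisfies $|y/n_k-\bar y|\le\eps$. Using $y+\alpha_j$ as a
competitor at $z+\beta_j$, we obtain for large $k$
\[
 \tilde U_k(z+\beta_j)-\tilde U_k(z)+p\alpha_j
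 \ge U_k(y+\alpha_j,z+\beta_j)-U_k(y,z)-C\eps,
\]
where $C$ depends only on $\kappa$ and the jumps. The $f_\tau$ are
nondecreasing, and uniformly continuous on bounded sets. So for small
$\eps$, $\tilde u$ is a limit subsolution of $F^p$ at level $a-(a-b)/3$
near $\bar z$. In the same way, $\tilde v$ is a limit supersolution of $F^p$
at level $b+(a-b)/3$ near $\bar z$. This contradicts the induction
hypothesis.

\parthead{Part 2. Away from the origin, $u$ can be realized on every scale.}

Let $\Lambda\subset O\setminus\{0\}$ be compact. We claim that for real
$N\ge1$ there are $(L+1)$-Lipschitz functions $P_N$ on $\Z^d$, and numbers
$\eps_N$ tending to zero as $N\to\infty$, such that
\begin{equation}\label{eq:replica}
 |P_N(x)-Nu(x/N)|\le\eps_NN\ \mbox{ on }\Z^d,\qquad
 F[P_N]\ge a-\eps_N\ \mbox{ on }\Z^d\cap N\Lambda .
\end{equation}

Let $g_N(x)=Nu(x/N)$. Consider all $(L+1)$-Lipschitz functions $P\le g_N$ on
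$\Z^d$ that satisfy
\begin{equation}\label{eq:perron}
 F[P](x)\ge a-\frac{g_N(x)-P(x)}N,\qquad x\in\Z^d\cap N\Lambda .
\end{equation}
This class contains $g_N-CN$ for a constant $C$ independent of $N$. Let
$P_N$ be its pointwise supremum. By the monotonicity and continuity of the
$f_\tau$, $P_N$ belongs to the class. Put $\Delta_N=g_N-P_N\in[0,CN]$ and
$\eps_N=\sup\Delta_N/N$. Then (\ref{eq:replica}) holds, and it remains to
show that $\eps_N\to0$.

At a point $x$ with $\Delta_N(x)>0$, at least one of the following holds:
\begin{itemize}
\item[(i)] $P_N(x+e)-P_N(x)=-(L+1)$ for some
$e\in\{\pm e_1,\ldots,\pm e_d\}$;
\item[(ii)] $x\in N\Lambda$ and $F[P_N](x)=a-\Delta_N(x)/N$.
\end{itemize}
Otherwise we could raise $P_N(x)$ slightly and stay in the class, since
this can only help (\ref{eq:perron}) at the other points. In case (i),
$\Delta_N(x+e)\ge\Delta_N(x)+1$, because $g_N$ is $L$-Lipschitz. As
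$\Delta_N$ is bounded, it follows that its supremum, if positive, is
attained at a point $x_N\in N\Lambda$.

Suppose that $\eps_N\to m>0$ along a sequence $N\to\infty$. Along a further
subsequence, $x_N/N$ tends to some $x_0\in\Lambda$ and $(P_N,N)\to w$ for
some $w$. Then $u-w$ attains its maximum $m$ at $x_0$. There is a
neighborhood $O'\subset O$ of $x_0$ such that $\Delta_N\ge mN/2$ on
$\Z^d\cap NO'$ for large $N$ in the subsequence. Consider the polyhedral
operator
\[
 \tilde F[Y](x)=\min\Big\{F[Y](x)-a,\ L+\min_e[Y(x+e)-Y(x)]\Big\}.
\]
We have $\tilde F[U_k]\ge0$ on $n_kO'$. By (i) and (ii),
$\tilde F[P_N]\le-\min\{1,m/2\}$ on $NO'$. Since $x_0\ne0$, this contradicts
Part 1 applied to $\tilde F$, $u$ and $w$. The claim follows.

\parthead{Part 3. There is no local maximum at the origin.}

Suppose there is one. After multiplying all scales by a small constant and
adding constants to the functions, we may assume that $O$ contains the
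closed unit ball, that $u\le v$ on this ball, and that $u(0)=v(0)=0$.

We choose the parameters in the following order. First, let $\gamma$ be
given by (P2) for the Lipschitz constant $L+1$ and $\eps=(a-b)/2$, and put
$\eta=\gamma/10$.

Next, let $u_r(x)=u(rx)/r$. These functions are $L$-Lipschitz and vanish at
$0$, so they form a relatively compact family on $\{|x|\le2\}$. Hence there
are $R\le1/2$ and $0<r<R/2$ with
\begin{equation}\label{eq:return}
 \max_{|x|\le2}|u_r(x)-u_R(x)|<\eta .
\end{equation}
Apply Part 2 with $\Lambda=\{r/4\le|x|\le1\}$.

Next, fix one index $k$ so large that, with $n=n_k$,
\begin{gather}
 F[U_k](x)\ge a\quad\mbox{and}\quad|U_k(x)-nu(x/n)|\le\eta Rn
 \qquad\mbox{for }|x|\le n,\label{eq:core}\\
 \eps_M\le\min\{\eta r/2,(a-b)/2\}\quad\mbox{for all }M\ge n,\qquad
 Rn\ge6\max_j|\zeta_j|.\label{eq:large}
\end{gather}

Finally, let $(Z,N)=(Z_l,N_l)$, where $l\to\infty$ and everything above is
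fixed. Put
\[
 m=\Big\lfloor\frac{\log(N/n)}{\log(R/r)}\Big\rfloor,\qquad
 \rho=(N/n)^{1/m},\qquad r'=R/\rho .
\]
Then $\rho\to R/r$ and $r'\to r$. So for large $l$ we have $\rho>2$ and
$r'>r/2$, and (\ref{eq:return}) holds with $r'$ in place of $r$.

We now join the scales $n$ and $N$ by a chain. For $0\le i\le m$ let
$M_i=n\rho^i$ and $t_i=RM_i$, and let $t_{-1}=0$. Thus $M_0=n$, $M_m=N$, and
$t_i=r'M_{i+1}$ for $0\le i<m$. Let $Y_0=U_k$, and $Y_i=P_{M_i}$ for
$i\ge1$. For $0\le i<m$,
\[
 M_iu(x/M_i)=t_iu_R(x/t_i),\qquad M_{i+1}u(x/M_{i+1})=t_iu_{r'}(x/t_i).
\]
When $|x|\le2t_i$ these two quantities differ by at most $\eta t_i$. By
(\ref{eq:replica}), (\ref{eq:core}) and (\ref{eq:large}), they are within
$\eta t_i$ of $Y_i(x)$ and of $Y_{i+1}(x)$, respectively. Therefore
\begin{equation}\label{eq:match}
 |Y_i(x)-Y_{i+1}(x)|\le3\eta t_i<\gamma t_i/3,\qquad|x|\le2t_i .
\end{equation}
For $0\le i\le m$ define
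\[
 A_i=\{x\in\Z^d:t_{i-1}/2\le|x|\le2t_i\},\qquad
 \hat Y_i(x)=Y_i(x)-\gamma\dist\big(|x|,[t_{i-1},t_i]\big).
\]
We have $A_0\subset\{|x|\le n\}$, and $A_i\subset M_i\Lambda$ for $i\ge1$.
So $F[Y_i]\ge(a+b)/2$ on $A_i$, and by the choice of $\gamma$,
\begin{equation}\label{eq:strict}
 F[\hat Y_i]>b\quad\mbox{on }A_i .
\end{equation}

Let $(i,x)$ maximize $\hat Y_i(x)-Z(x)$ over $0\le i\le m$ and $x\in A_i$.
We show that $x$ is not near the edge of $A_i$.
\begin{itemize}
\item Suppose $i<m$ and $|x|\ge3t_i/2$. Then $|x|\in[t_i,t_{i+1}]$, and
(\ref{eq:match}) gives
$\hat Y_{i+1}(x)=Y_{i+1}(x)>Y_i(x)-\gamma t_i/3\ge\hat Y_i(x)$. This
contradicts maximality.
\item Suppose $i\ge1$ and $|x|\le2t_{i-1}/3$. Then
$|x|\in[t_{i-2},t_{i-1}]$, and (\ref{eq:match}) gives
$\hat Y_{i-1}(x)=Y_{i-1}(x)>Y_i(x)-\gamma t_{i-1}/3\ge\hat Y_i(x)$, again a
contradiction.
\item Suppose $i=m$ and $|x|\ge3t_m/2$. Since $|x|\le N$,
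\[
 \hat Y_m(x)-Z(x)\le N(u-v)(x/N)-\gamma RN/2+o(N)\le-\gamma RN/2+o(N).
\]
But $\hat Y_0(0)-Z(0)=o(N)$, because $U_k$ is fixed and $v(0)=0$. For large
$l$ this too contradicts maximality.
\end{itemize}
Thus every lattice point within distance $t_0/6$ of $x$ lies in $A_i$. By
(\ref{eq:large}) this includes all the points $x+\zeta_j$. Now (P1) gives
$F[\hat Y_i](x)\le F[Z](x)\le b$, which contradicts (\ref{eq:strict}).
Parts 1 and 3 complete the induction.
\qed

\section{A single server example}\label{sec:example}

We show that Condition \ref{cond:model} cannot be omitted, even for a fixed
non-idling policy in a stable re-entrant line. Customers arrive at rate
$\lambda>0$, pass through buffers $1,\ldots,7$ in this order, and leave. One
server attends all the buffers, preemptively, at rate $\mu>7\lambda$. It
obeys the first of the following rules that applies.
\begin{itemize}
\item[(R1)] If $x_7>0$: when $x_2=0$ and one of the buffers $3,\ldots,6$ is
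nonempty, serve the last such buffer; otherwise serve 7.
\item[(R2)] If $x_6>0$: when $x_2<2\le x_1+x_2$, serve 1; otherwise serve 6.
\item[(R3)] If $x_2>0$, serve 2.
\item[(R4)] If $x_3>0$ and $x_5=0$, serve 3.
\item[(R5)] Serve the first nonempty buffer in the list $4,5,1$.
\end{itemize}
The policy is non-idling and depends only on the numbers $x_i\wedge2$. The
number of outstanding services, $\Sigma=\sum_i(8-i)x_i$, increases by 7 at
rate $\lambda$ and, when positive, decreases by 1 at rate $\mu$. So the
chain started from the empty state is positive recurrent, and under its
stationary law $\pi$ the tail of $\Sigma$ is exponentially small.

\begin{proposition}
\begin{enumerate}
\item Let $\theta_n=-n^{-1}\log\pi(x_5\ge n)$. Then
$0<2\liminf\theta_n\le\limsup\theta_n<\infty$.
\item Let $c>0$ and $G=\{x\in\R_+^7:x_5<1,\ x_i<z\mbox{ for }i\ne5\}$. If
$z$ is large enough, then $V^n(0)$ does not converge.
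\end{enumerate}
\end{proposition}

\noindent{\bf Proof:}
Say that a {\em round of size $m$} starts when $x_3=m\ge1$ and buffers
$2,4,5,6,7$ are empty. When buffers $2,\ldots,7$ are all empty, the next two
services start a round of size 1. In a round of size $m$, the $m$ customers
first move to buffer 4 and then, in $m$ consecutive services, to buffer 5.
We call the latter stage a {\em climb}. They then leave buffer 5 one at a
time. After each such departure, one of two things happens.
\begin{itemize}
\item Buffer 1 holds at least two customers before the service in buffer 6
ends. Then the next six services are in buffers $1,1,6,7,2,2$. The customer
leaves the system and two new ones reach buffer 3.
\item The service in buffer 6 ends first. Then $x_7=1$ and $x_2=0$, and
(R1) empties buffers $3,\ldots,7$. Meanwhile $x_5$ can increase only from
0 to 1.
\end{itemize}
So the next round has size $2m$ or 1, and all sizes are powers of two. It
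follows that $x_5$ jumps up to a level $n\ge2$ only during a climb, and that
every climb runs from 0 to a power of two. Also, $x_5$ stays at a given
positive level for at most seven services. Finally, if the first $4n$ events
from the empty state are arrivals, then buffer 1 can supply rounds of sizes
$1,2,4,\ldots$ up to the first size that is at least $n$. In that case $x_5$
reaches $n$ within $28n$ services.

For $n\ge2$ let $\nu_n$ be the stationary rate of jumps of $x_5$ from $n-1$
to $n$. It equals the rate of jumps from $n$ to $n-1$. By the above, $\nu_n$
is nonincreasing, it is constant for $2^k<n\le2^{k+1}$, and
\[
 \nu_n\ge\lambda\pi(0)\Big(\frac\lambda{\lambda+\mu}\Big)^{4n},\qquad
 \frac{\nu_n}\mu\le\pi(x_5=n)\le\frac7\mu(\nu_n+\nu_{n+1}).
\]
Hence $\nu_n/\mu\le\pi(x_5\ge n)\le14n^2\nu_n/\mu+\pi(\Sigma>n^2)$. So
$\theta_n=-n^{-1}\log\nu_n+o(1)$, and $\theta_n$ is bounded. Its lower limit
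is positive because $x_5\le\Sigma$. Since $\nu_{2^k+1}=\nu_{2^{k+1}}$, we
have $\theta_{2^k+1}=2\theta_{2^{k+1}}+o(1)$. This proves part 1.

Let $T_n$ be the time at which $x_5$ first reaches $n$ from the empty state,
and put $a_n=-\log Ee^{-cT_n}$ and $\beta=\log(1+c/\mu)$. At least $4n$
services precede $T_n$. Together with the event considered above, this gives
\[
 4\beta\le\frac{a_n}n\le4\log\frac{\lambda+\mu+c}\lambda+28\beta .
\]
An exit from $nG$ through another face needs at least $zn$ arrivals, and so
adds at most $(\lambda/(\lambda+c))^{zn}$ to the cost. For large $z$,
therefore, $V^n(0)=a_n/n+o(1)$. A climb that reaches $2^k+1$ continues to
$2^{k+1}$, so $a_{2^{k+1}}=a_{2^k+1}+(2^k-1)\beta$. If $a_n/n$ had a limit
$a$, we would get $2a=a+\beta$. This contradicts $a\ge4\beta$.
\qed

\noindent{\bf Remark:}
Theorem \ref{th:main} also needs some restriction on static priorities.
Take one server, two classes and no arrivals. Let class 1 have priority,
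with $\mu_1<\mu_2$, and let customers leave after service. For $T=1$ and
$\Phi(\phi)=-M(1-\phi_2(1))^+$, a single class 1 customer can block the
server throughout, so $V^n_\Phi(1/n,1)\le\mu_1$. On the other hand,
$\liminf V^n_\Phi(0,1)\ge\min\{M,\mu_2(1-e^{-M})\}$, which exceeds $\mu_1$
for large $M$. We do not know whether $V^n_\Phi(0)$ converges for every
network that combines control with arbitrary static priorities.

\section{Proofs of lemmas}\label{sec:lemmas}

As before, $\bar q$ is the largest total rate and $\underline q$ the
smallest positive rate.

\medskip
\proofof{Lemma \ref{lem:dpe}}
The right side of (\ref{eq:dpe}) is a Lipschitz map of $\ell^\infty(\X)$
into itself. So there is a unique continuously differentiable solution $W$
with $W(0)=e^f$. Under any control, $W(t-r,X(r))$, $0\le r\le t$, is a
submartingale. It is a martingale under the feedback control that uses, at
time $r$, the first minimizer in (\ref{eq:dpe}) at $(t-r,X(r))$. Hence
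$W(t)=\exp S_tf$. The semigroup property follows from uniqueness, and the
other two properties from the definition of $S_t$. For (\ref{eq:rec}), apply
the same argument on each interval $[t_{k-1},t_k]$, conditionally on the
past, with $X(t_0),\ldots,X(t_{k-1})$ as parameters.
\qed

\proofof{Lemma \ref{lem:lip}}
There is $C_0$, depending only on $L_0$ and the model, such that
$|\mathcal L^qe^f|\le C_0e^f$ for all allowed $q$. By Gronwall's inequality,
$|S_hf-f|\le C_0h$. Applying $S_t$ gives $|S_{t+h}f-S_tf|\le C_0h$. This is
the bound in time, and it shows that $F[S_tf]\le C_0$.

Let $W=\exp S_tf$, and omit $t$ from the notation. Put
$A=\max\{e^{L_0},(C_0+\bar q)/\underline q\}$. If $q$ is a minimizer in
(\ref{eq:dpe}) at $x$, then
$\sum_jq_jW(x+\zeta_j)\le(C_0+\bar q)W(x)$, and so
\begin{equation}\label{eq:active}
 W(x+\zeta_j)\le AW(x)\quad\mbox{whenever }q_j>0 .
\end{equation}
This applies to every unblockable jump, which proves the lemma under
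Condition \ref{cond:model}.1.

For networks we use the following observation. Take a countable family of
continuously differentiable functions $d$ of $t$, uniformly bounded and
nonpositive at $t=0$, and let $\bar d(t)$ be the supremum of their positive
parts. Suppose that $\partial_td\le\bar q\,\bar d$ whenever $d>0$. Then
$\bar d(t)\le\bar q\int_0^t\bar d$, and hence $\bar d=0$.

Assume (a). We show by induction on $i$ that
\begin{equation}\label{eq:down}
 W(x)\le A^iW(x+e_i)\quad\mbox{for all $x$ and $t$.}
\end{equation}
This is trivial for $i=0$. For $i\ge1$ let $d(x)=A^{-i}W(x)-W(x+e_i)$, and
let $q$ be a minimizer at $x+e_i$. If $q_{ij}>0$ for some $j<i$, then the
induction hypothesis and (\ref{eq:active}) give
$W(x)\le A^jW(x+e_j)\le A^{j+1}W(x+e_i)$, so that $d(x)\le0$. Thus $d(x)>0$
implies $q\in Q(x)$, and then
$\partial_td(x)\le\mathcal L^qd(x)\le\bar q\,\bar d$. This proves
(\ref{eq:down}).

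For the opposite bound under Condition \ref{cond:model}.2, consider together
the functions $d_i(x)=W(x+e_i)-AW(x)$, $0\le i\le J$. Clearly $d_0\le0$.
Suppose $d_i(x)>0$, and let $q$ be a minimizer at $x$. By (\ref{eq:active}),
$q_{0i}=0$. Using at $x+e_i$ the action $q'$ provided by (b), we get
\[
 \partial_td_i(x)\le\mathcal L^qd_i(x)
 +\sum_j(q'_{ij}-q_{ij})[d_j(x)-d_i(x)]\le\bar q\,\bar d .
\]
Hence $W(x+e_i)\le AW(x)$.

Under Condition \ref{cond:model}.3, for a pair $q,q'$ as in (b), let
$\alpha$ be the total increase in row $i$ and $\alpha'$ the total decrease
in the other rows. Either $\alpha'=0$ or $\alpha'<\alpha$. There are
finitely many such pairs, so some $B\ge A$ satisfies
$\alpha'\le(1-1/B)\alpha$ for all of them. We show by induction on $i$ that
$W(x+e_i)\le B^iW(x)$, the case $i=0$ being trivial. Let
$d(x)=W(x+e_i)-B^iW(x)$. Suppose $d(x)>0$, and let $q$ be a minimizer at
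$x$. Again $q_{0i}=0$. With $q'$ as in (b),
\[
 \partial_td(x)\le\mathcal L^{q\wedge q'}d(x)
 +\sum_{j<i}(q'_{ij}-q_{ij})[W(x+e_j)-W(x+e_i)]+\alpha'B^iW(x).
\]
Here $W(x+e_j)\le B^{i-1}W(x)$ and $W(x+e_i)>B^iW(x)$. So the last two terms
add up to at most $[\alpha'-(1-1/B)\alpha]B^iW(x)\le0$, and
$\partial_td(x)\le\bar q\,\bar d$. This completes the induction.

In both cases, together with (\ref{eq:down}), we have a bound on
$|S_tf(x+e_i)-S_tf(x)|$ that depends only on $L_0$ and the model.
\qed

\proofof{Lemma \ref{lem:cyl}}
Let $M=1+\sup|\Phi|$. Under any control, the number of jumps of $X^n$ in an
interval of length $h$ is stochastically dominated by a Poisson variable
with mean $n\bar qh$. By Chernoff's bound, for each $k$ there is a partition
of $[0,T]$ into $r_k$ equal intervals with the following property. For all
$n$ and all controls, the probability that one of the intervals contains
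more than $n/k$ jumps is at most $r_ke^{-3Mn}$.

Let $\Omega_k$ be the set of $\phi\in D$ with $|\phi(0)-x|\le1/k$ whose
oscillation on each closed interval of this partition is at most
$\max_j|\zeta_j|/k$. By the Arzel\`a--Ascoli argument,
$\Omega=\bigcap_k\Omega_k$ is a compact set of continuous paths, and every
sequence $\phi_k\in\Omega_1\cap\cdots\cap\Omega_k$ has a subsequence that
converges uniformly to a member of $\Omega$.

The cylinder functions form an algebra that contains the constants and
separates points. By the Stone--Weierstrass theorem there is one, $\Psi$,
with $|\Phi-\Psi|<\eps$ on $\Omega$. After truncation, $|\Psi|\le M$. Both
$\Phi$ and $\Psi$ are continuous under uniform convergence, so
$|\Phi-\Psi|\le\eps$ on $\Omega_1\cap\cdots\cap\Omega_k$ for some $k$.
Starting from $x_n$, the probability that $X^n$ is outside this set is
$O(e^{-3Mn})$, uniformly over controls. That event contributes
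$O(e^{-2Mn})$ to $Ee^{n\Phi(X^n)}$ and to $Ee^{n\Psi(X^n)}$, and each of
these expectations is at least $e^{-Mn}$. The lemma follows.
\qed

\noindent{\it 2020 Mathematics Subject Classification.}
Primary 60F10, 60K25; Secondary 93E20, 49L25.

\end{document}
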